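\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\dvol}{\,d\mathrm{vol}_g}

\begin{document}

\title[A short proof of the integral representation]
{A short proof of the integral representation\\ for fractional Laplace-Beltrami operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Alonso-Or\'an, C\'ordoba and Mart\'inez which expresses the fractional Laplace-Beltrami operator of a closed manifold as a singular integral plus an error of arbitrarily negative order. The proof uses neither the resolvent nor the heat kernel: the error is controlled by a single integration by parts in time. We also show that, for the square root of the laplacian in odd dimensions, a logarithmic term has to be allowed in the kernel.
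\end{abstract}

\maketitle

\section{\textbf{Introduction}}

The fractional powers of the euclidean laplacian are singular integrals. For $0<s<1$,
\[(-\Delta)^sf(x)=c_{n,s}\,\mathrm{P.V.}\int_{\mathbb{R}^n}\frac{f(x)-f(y)}{|x-y|^{n+2s}}\,dy,
\qquad c_{n,s}=\frac{s\,4^s\,\Gamma(\frac n2+s)}{\pi^{n/2}\,\Gamma(1-s)}.\]
This formula underlies the pointwise inequalities of C\'ordoba and C\'ordoba \cite{CC} and of Constantin and Vicol \cite{CVi}. In order to use such inequalities on curved spaces, Alonso-Or\'an, C\'ordoba and Mart\'inez \cite[Theorem 1.2]{ACM} extended it to closed manifolds, with an error $O(\|f\|_{H^{-N}})$ for any $N$. They write the negative powers as contour integrals of the resolvent and insert Hadamard's parametrix. The remainder is handled with bounds for Bessel functions, resolvent estimates and Sobolev's embedding, and an integration by parts leads to the positive powers.

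Another route goes through the heat kernel. Together with the Li-Yau bounds, it gives the weaker error $O(\|f\|_\infty)$ in \cite[Section 2]{ACM}. Caselli, Florit-Simon and Serra \cite{CFS} use it to obtain an exact singular integral, with the leading term of its kernel and bounds for the derivatives. The work closest to ours is that of Ludewig \cite[Theorem 5.1]{L}, who expands the kernels of all complex powers to every order, logarithmic cases included. He starts from the asymptotic expansion of the heat kernel, with remainder estimates for all its derivatives, and works with analytically continued families of distributions.

In these arguments the hard step is to compare a parametrix with the true resolvent or the true heat kernel. The purpose of this note is to show that no such comparison is needed. We pair the heat parametrix with an explicit function $F_t$ whose value at $t=0$ is a multiple of $(-\Delta_g)^sf$, and differentiate in $t$. This gives the exact identity \eqref{key}, whose error terms are bounded by the Cauchy-Schwarz inequality. The only facts we assume are the form of the laplacian in polar coordinates, Green's formula, and the convergence in $C^\infty$ of the eigenfunction expansion of a smooth function.

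Several ingredients are borrowed. The parametrix is that of Minakshisundaram and Pleijel \cite{MP}, after Hadamard; we construct it in full. Its term by term integration in time is classical (cf. \cite{MP} and \cite[Section 3]{L}). The idea of first representing the operator by a kernel acting on $\Delta_gf$ is taken from \cite{ACM}. Our contribution is the shortcut \eqref{key}. It may be viewed as a dual, integrated form of Duhamel's principle, which B\"ar and Pf\"affle \cite{BP}, among others, combine with $L^2$ bounds to prove heat kernel asymptotics.

\subsection{The integral representation}

Throughout, $(M,g)$ is a closed connected riemannian manifold of dimension $n\geq2$, with distance $d$ and Laplace-Beltrami operator $\Delta=\Delta_g\leq0$. Functions of $-\Delta$ are defined by eigenfunction expansion, and $\|f\|_{H^a}=\|(1-\Delta)^{a/2}f\|_{L^2}$. Fix $\delta>0$ such that $2\delta$ is less than the injectivity radius. For $d(x,y)<2\delta$ write
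\[y=\exp_xv,\qquad d\mathrm{vol}_g(y)=\Theta(x,y)\,dv,\qquad u_0=\Theta^{-1/2}.\]
Thus $u_0$ is smooth and $u_0(x,x)=1$. Let $\chi$ be a smooth function of $d(x,y)$, equal to one for $d\leq\delta/2$ and to zero for $d\geq\delta$. All the kernels below vanish for $d\geq\delta$. We call the pair $(n,s)$ \emph{exceptional} if $\frac n2+s$ is an integer, that is, if $n$ is odd and $s=\frac12$.

\begin{theorem}\label{main}
For every $s\in(0,1)$ and every $N$ there is a function $k_N(x,y)=O(d(x,y)^2)$ such that, for all $f\in C^\infty(M)$ and $x\in M$,
\begin{equation}\label{rep}
\begin{split}
(-\Delta)^sf(x)={}&\mathrm{P.V.}\int_M\frac{f(x)-f(y)}{d(x,y)^{n+2s}}\,(c_{n,s}\chi u_0+k_N)(x,y)\dvol(y)\\
&+O(\|f\|_{H^{-N}}),
\end{split}
\end{equation}
with an implicit constant independent of $f$ and $x$. If $(n,s)$ is not exceptional, $k_N$ is smooth on $M\times M$. If it is exceptional, $k_N=k+\ell\,d^{\,n+1}\log d$ with $k$ and $\ell$ smooth on $M\times M$.
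\end{theorem}

The principal value is the limit of the integrals over $\{d(x,y)>\epsilon\}$. This is the main theorem of \cite{ACM}, with $O(d)$ improved to $O(d^2)$ and with one point made precise. There $k_N$ is said to be smooth for all $n$ and $s$. In the exceptional case our $k_N$ is smooth off the diagonal and of class $C^n$ across it. Smoothness across the diagonal is then false in general, as Remark \ref{log} shows on the sphere $\mathbb{S}^3$.

We deduce the theorem, by Green's formula, from a representation with an integrable kernel.

\begin{lemma}\label{weak}
For every $s\in(0,1)$ and every $N$ one has, uniformly in $x\in M$ and $f\in C^\infty(M)$,
\begin{equation}\label{weakrep}
(-\Delta)^sf(x)=-\int_MG(x,y)\,\Delta f(y)\dvol(y)+O(\|f\|_{H^{-N}}),
\end{equation}
where
\[G=u_0\,(A\,d^{\,2-n-2s}+B\log d),\qquad A=\frac{c_{n,s}}{2s(n+2s-2)}+O(d^2).\]
The functions $A$ and $B$ are smooth on $M\times M$ and vanish for $d\geq\delta$, and $B=0$ unless $(n,s)$ is exceptional.
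\end{lemma}

Section 2 contains the parametrix. The lemma is proved in Section 3 and the theorem in Section 4. Since $\|f\|_{H^{-N}}$ decreases as $N$ grows, we assume from now on that $N$ is a positive even integer. Then $(1-\Delta)^{N/2}$ is a differential operator, so $\|\varphi\|_{H^N}\leq C\|\varphi\|_{C^N}$.

\section{\textbf{The heat parametrix}}

Derivatives, norms and the $L^2$ product $\langle\cdot,\cdot\rangle$ always refer to the variable $y$. Constants are uniform in $x$ by compactness. Put $r=d(x,y)=|v|$ and $D=r\partial_r=v\cdot\nabla_v$. Both $r^2$ and $D$ are smooth on $\{d<2\delta\}$.

By Gauss's lemma $\nabla r=\partial_r$ and $\Delta r=\frac{n-1}{r}+\partial_r\log\Theta$. Since $2\partial_ru_0=-u_0\,\partial_r\log\Theta$, Leibniz's rule gives, for any radial function $\phi(r)$ and any smooth $a$,
\begin{equation}\label{radial}
\Delta(\phi\,u_0a)=\Big(\phi''+\frac{n-1}{r}\phi'\Big)u_0a+\frac{2\phi'}{r}\,u_0\,Da+\phi\,\Delta(u_0a).
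\end{equation}
We first apply this to the gaussian $\gamma_t=(4\pi t)^{-n/2}e^{-r^2/4t}$.

\begin{lemma}\label{par}
Let $m=N+n$. There are smooth functions $u_1,\dots,u_m$ on $\{d<2\delta\}$ such that
\[P_t=\chi\gamma_t\sum_{j=0}^mt^ju_j\qquad\text{and}\qquad R_t=(\partial_t-\Delta)P_t\]
satisfy $\|P_t\|_{L^1}+\|R_t\|_{H^N}\leq C$ for $0<t\leq1$. Moreover $\langle P_t,\varphi\rangle\to\varphi(x)$ as $t\to0$ for every continuous $\varphi$.
\end{lemma}

\begin{proof}
The gaussian solves the euclidean heat equation and $2\partial_r\gamma_t/r=-\gamma_t/t$. Hence \eqref{radial} gives
\[(\partial_t-\Delta)(t^j\gamma_tu_0a)=t^{j-1}\gamma_t\,u_0\,(j+D)a-t^j\gamma_t\,\Delta(u_0a).\]
For $j\geq1$ and smooth $b$, the equation $(j+D)a=b$ has the smooth solution
\[a(x,\exp_xv)=\int_0^1\tau^{j-1}\,b(x,\exp_x\tau v)\,d\tau.\]
Starting from $a_0=1$, define $u_j=u_0a_j$ by solving $(j+D)a_j=u_0^{-1}\Delta u_{j-1}$. The sum then telescopes, and $R_t$ equals $-\chi\,t^m\gamma_t\,\Delta u_m$ plus terms containing a derivative of $\chi$.

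Because $r^2$ is smooth, each derivative of $e^{-r^2/4t}$ costs at most a factor $C/t$. So the first term has $C^N$ norm $O(t^{m-n/2-N})=O(1)$. The other terms are supported in $r\geq\delta/2$, where all derivatives of $\gamma_t$ are bounded uniformly in $t$. The two assertions about $P_t$ follow from the substitution $v=\sqrt t\,w$ and dominated convergence.
\end{proof}

\section{\textbf{Proof of Lemma \ref{weak}: the integrable kernel}}

The kernel $G(x,\cdot)$ will be integrable and independent of $f$, and the eigenfunction expansions of $f$ and $(-\Delta)^sf$ converge in $C^\infty$. We may therefore assume that $f$ is a finite sum of eigenfunctions.

For $\lambda>0$ and $t\geq0$ let
\[\mu_t(\lambda)=\lambda e^{\lambda t}\int_t^\infty e^{-\lambda\tau}\tau^{-s}\,d\tau,\]
and put $\mu_t(0)=0$. This function is continuous in $t\geq0$, and directly from the definition
\[\mu_0=\Gamma(1-s)\lambda^s,\qquad \partial_t\mu_t=\lambda\mu_t-\lambda t^{-s},\qquad 0\leq\mu_t\leq t^{-s}\qquad(t>0).\]
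Consequently $F_t=\mu_t(-\Delta)f$ satisfies
\[F_0=\Gamma(1-s)(-\Delta)^sf,\qquad \partial_tF_t=-\Delta F_t+t^{-s}\Delta f,\]
and $\|F_t\|_{H^{-N}}\leq t^{-s}\|f\|_{H^{-N}}$. As $\Delta$ is symmetric,
\[\frac{d}{dt}\langle P_t,F_t\rangle=\langle R_t,F_t\rangle+t^{-s}\langle P_t,\Delta f\rangle.\]
We integrate over $0<t<1$. Since $F_t\to F_0$ uniformly, Lemma \ref{par} shows that $\langle P_t,F_t\rangle\to F_0(x)$, and its $L^1$ bound justifies Fubini's theorem. We obtain
\begin{equation}\label{key}
\begin{split}
\Gamma(1-s)(-\Delta)^sf(x)={}&-\Big\langle\int_0^1t^{-s}P_t\,dt,\ \Delta f\Big\rangle\\
&+\langle P_1,F_1\rangle-\int_0^1\langle R_t,F_t\rangle\,dt.
\end{split}
\end{equation}
By the Cauchy-Schwarz inequality, the second line is bounded in absolute value by
\[\Big(\|P_1\|_{H^N}+\int_0^1t^{-s}\|R_t\|_{H^N}\,dt\Big)\|f\|_{H^{-N}}\leq C\|f\|_{H^{-N}}.\]

It remains to compute the kernel in the first line. With $z=r^2/4$ and $\beta_j=j+1-s-\frac n2$,
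\[\int_0^1t^{-s}P_t\,dt=\frac{\chi}{(4\pi)^{n/2}}\sum_{j=0}^mu_j\,I_{\beta_j}(z),\qquad I_\beta(z)=\int_0^1t^{\beta-1}e^{-z/t}\,dt.\]
Substitute $w=z/t$, split the integral at $w=1$, and expand $e^{-w}$ between $z$ and $1$. This gives
\begin{equation}\label{gamma}
I_\beta(z)=z^\beta\int_z^\infty w^{-\beta-1}e^{-w}\,dw
=I_\beta(1)\,z^\beta+\sum_{i=0}^\infty\frac{(-1)^i}{i!}\,\frac{z^\beta-z^i}{i-\beta},
\end{equation}
where the last quotient means $-z^\beta\log z$ if $i=\beta$. So, up to an entire function of $z$, $I_\beta$ is a multiple of $z^\beta\log z$ when $\beta\in\{0,1,2,\dots\}$, and a multiple of $z^\beta$ otherwise. For $\beta<0$ the coefficient is $\lim_{z\to0}z^{-\beta}I_\beta(z)=\Gamma(-\beta)$.

Now $z^{\beta_j}$ is a multiple of $r^{2-n-2s}r^{2j}$, and the $\beta_j$ are integers only in the exceptional case. Hence
\[\frac1{\Gamma(1-s)}\int_0^1t^{-s}P_t\,dt=u_0\,(A\,r^{2-n-2s}+B\log r)+S,\]
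where $A$, $B$, $S$ are smooth and vanish for $r\geq\delta$, and $B=0$ unless $(n,s)$ is exceptional. The terms with $j\geq1$ contribute $O(r^2)$ to $A$. Since $\beta_0<0$, the term $j=0$ contributes $\chi$ times the constant
\[\frac{4^{-\beta_0}\,\Gamma(-\beta_0)}{(4\pi)^{n/2}\,\Gamma(1-s)}=\frac{c_{n,s}}{2s(n+2s-2)}.\]
Finally, $\langle S,\Delta f\rangle=\langle\Delta S,f\rangle=O(\|f\|_{H^{-N}})$, so \eqref{key} implies \eqref{weakrep}. \qed

\section{\textbf{Proof of Theorem \ref{main}: the principal value}}

Fix $x$, and put $h(y)=f(x)-f(y)$ and $p=2-n-2s$. Green's formula outside the ball of radius $\epsilon$ reads
\[\int_{r>\epsilon}(G\,\Delta h-h\,\Delta G)\dvol
=\epsilon^{n-2}\int_{|\omega|=1}\big[(h\,DG-G\,Dh)\,\Theta\big]_{v=\epsilon\omega}\,d\omega.\]
The logarithmic part of $G$ contributes $O(\epsilon^{n-1}|\log\epsilon|)$ to the right side. For the part $r^pu_0A$, the bracket is $r^p$ times a smooth function of $v$ which vanishes at $v=0$, because $h$ and $Dh$ do. Linear terms have mean zero on spheres, so this part contributes $O(\epsilon^{n-2+p+2})=O(\epsilon^{2-2s})$. Both contributions tend to zero. Since $\Delta h=-\Delta f$, Lemma \ref{weak} becomes
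\[(-\Delta)^sf(x)=\mathrm{P.V.}\int_M(f(x)-f(y))\,\Delta G(x,y)\dvol(y)+O(\|f\|_{H^{-N}}).\]

This is \eqref{rep} with $k_N=r^{n+2s}\Delta G-c_{n,s}\chi u_0$. We compute $k_N$ from \eqref{radial} with $\phi=r^p$ and $\phi=\log r$, recalling that $2s=1$ whenever $B\neq0$:
\[\begin{split}
k_N={}&u_0\big(2s(n+2s-2)A-c_{n,s}\chi+2p\,DA\big)+r^2\Delta(u_0A)\\
&+r^{n-1}u_0\big((n-2)B+2DB\big)+\Delta(u_0B)\,r^{n+1}\log r.
\end{split}\]
The first line is smooth. It is $O(r^2)$ because the smooth function $2s(n+2s-2)A-c_{n,s}$ vanishes to second order at $v=0$, and therefore so does $DA$. The second line occurs only in the exceptional case. Then $n-1$ is even and at least $2$, so its first term is also smooth and $O(r^2)$. Its last term has the stated form, with $\ell=\Delta(u_0B)$. \qed

\begin{remark}[The logarithm cannot be removed]\label{log}
Let $M=\mathbb{S}^3$, $s=\frac12$ and $N=2$. Here $u_0=r/\sin r$ and $\Delta u_0=u_0$, so $u_j=u_0/j!$. Also $\beta_j=j-1$. By \eqref{gamma}, near the diagonal,
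\[u_0B=-\frac1{4\pi^2}\sum_{j=1}^mu_j\,\frac{(-r^2/4)^{j-1}}{(j-1)!}=-\frac1{4\pi^2}\Big(1+\frac{r^2}{24}+O(r^4)\Big),\]
and so $\ell(x,x)=-1/(16\pi^2)$.

Suppose that \eqref{rep} also held with some numerator that is smooth on $M\times M$. Subtract the two formulas and take $f$ supported in a small punctured ball around $x$. For some smooth $q$ we get
\[\Big|\int_M(q\,r^{-4}+\ell\log r)\,f\dvol\Big|\leq C\|f\|_{H^{-2}}\leq C'\|f\|_{L^1},\]
where the last inequality is dual to $H^2(\mathbb{S}^3)\subset L^\infty$. Thus $q\,r^{-4}+\ell\log r$ is bounded near $x$. But by Taylor's formula its mean over $|v|=r$ has the form $c_1r^{-4}+c_2r^{-2}+\ell(x,x)\log r+O(1)$, which is unbounded. So no smooth numerator exists for $N=2$, nor for any larger $N$.
\end{remark}

\begin{remark}[Manifolds with boundary]
Let $M$ be compact with smooth boundary, and define $(-\Delta)^s$ and the norms $H^a$ by Dirichlet or Neumann eigenfunctions. Let $x$ range over a compact subset $K$ of the interior, and choose $\delta$ so that the balls of radius $2\delta$ centered in $K$ are normal and avoid the boundary. All our kernels then have compact support in the interior, so no new boundary terms arise. The proof applies unchanged to every $f$ in the domain of all powers of $\Delta$, with a constant that depends on $K$. This is the interior version indicated in \cite[Section 4]{ACM}.
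\end{remark}

\end{document}
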